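\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Density Estimation on Unknown Supports with Rough Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boundary corrections for density estimation rely on a boundary that is smooth enough to be located. We determine what can be achieved without this assumption. The support is an unknown $m$-dimensional set, which may have corners, crossings, a fractal edge or any number of holes. Its regularity is measured only by a bound $r^\gamma$ on the average relative error in the volume of its balls of radius $r$. For densities of smoothness $s$, we prove that the minimax $L^p$ error from $N$ samples has order
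\[ N^{-\frac{s}{2s+m}}+N^{-\frac{2}{2+m/s+m/\gamma}}+N^{-\frac{2\gamma}{p(m+\gamma)}}, \]
apart from a logarithmic factor at two values of $p$. In $L^1$ the classical rate survives exactly when $1/\gamma-1/s\le 2/m$, and the optimal rate is attained by a polynomial-time estimator that adapts to $s$, $\gamma$ and $m$. It regresses nearest neighbor coincidences on position and never estimates the boundary. The $L^1$ theory extends to arbitrary moduli of roughness and to general classes of densities, where it shows that an unknown support brings back the curse of dimensionality.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

Estimates of the sampling density enter most methods that learn geometry from a point cloud. In high dimension such estimates are feasible only under a structural assumption. A popular one is the geometric prior, which places the data on a set of low dimension $m$ inside $\R^n$. When this set is a smooth manifold without boundary, kernel estimators converge at rates governed by $m$, whether the manifold is known \cite{pelletier} or not \cite{ozakin,BH,divol}.

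A boundary spoils these estimators, because part of the kernel falls outside the data. Berry and Sauer \cite{BS} repaired the defect for an unknown smooth boundary by estimating its distance and direction and renormalizing the kernel. They closed by pointing to less restrictive priors as the next problem. Optimal rates have since been found for estimating a $C^2$ boundary \cite{AAL}, and for estimating a density on an irregular domain that is known in advance \cite{BK}. Whenever the support is unknown in this body of work, it is assumed to resemble a plane or a half-plane below some fixed scale. Some assumption is needed, since without a lower bound on that scale the pointwise minimax risk does not tend to zero \cite{BH}. To our knowledge, the rates between these two extremes have not been determined, even for domains of bounded perimeter.

Here we determine them. We drop the manifold assumption and describe the support by one function of $r$: the average relative amount by which the volume of its balls of radius $r$ differs from the flat value. This function tends to zero for rectifiable sets. We show that it governs the minimax risk through a simple rule. One chooses a radius $r\le N^{-1/m}$ and pays the roughness of the support at that radius. One then pays the classical rate, with the sample size $N$ replaced by $N^2r^m$, the order of the number of pairs of data points within distance $r$. The best choice of $r$ gives the minimax $L^1$ rate.

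The upper bound rests on separating two jobs that a kernel does at once, measuring volume and smoothing. We measure volume at a radius so small that most balls contain no second data point. Very few such balls meet the boundary. We then smooth these noisy measurements by regression at a much larger scale, which requires no knowledge of the support. The lower bound shows that nothing better is possible, because a change in the density can be cancelled by holes too small to detect.

Two consequences illustrate the result. For domains of bounded perimeter, the classical $L^1$ rate is attainable at every smoothness $s$ when $m\le2$, and only for $s\le m/(m-2)$ when $m\ge3$. For product densities, whose rate on a known support does not depend on the dimension, the exponent on an unknown support decays like $2/m$.

Section \ref{background} reviews the standard estimator and defines the class of supports. Section \ref{main} states the results and works out several examples, and Section \ref{discussion} discusses their scope. The proofs are in \ref{proofs}, and \ref{tuning} shows how to choose the radius, the bandwidth and the dimension from the data.

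\section{Background}\label{background}

Let $1\le m\le n$, let $S\subset[0,1]^n$ be a Borel set, and let $\nu$ be $m$-dimensional Hausdorff measure restricted to $S$. We observe independent samples $X_1,\dots,X_N$ from $dP=f\,d\nu$, with both $S$ and $f$ unknown. Errors are measured in $L^p(P)$, that is, at a fresh data point.

Write $v_r$ for the volume of a ball of radius $r$ in $\R^m$, and $B(x,r)$ for the closed ball in $\R^n$. The standard kernel density estimator (KDE) with a box kernel is
\[ f_{r,N}(x)=\frac{\#\{i: X_i\in B(x,r)\}}{Nv_r}. \]
Its mean is close to $f(x)\Theta_r(x)$, where
\[ \Theta_r(x)=\frac{\nu(B(x,r))}{v_r}. \]
The factor $\Theta_r$ is the zeroth moment that is estimated and divided out in \cite{BS}. We will only assume that it is close to $1$ on average.

\begin{Def}\label{defS}
The \emph{roughness} of $S$ is $D_S(r)=\int|\Theta_r-1|\,d\nu$. A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ with $\omega(0+)=0$, $\omega(1)=1$ and $\omega(r)/r$ nonincreasing. For a fixed $L\ge1$, the class $\mathcal S(\omega)$ consists of the sets $S$ such that
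\begin{itemize}
\item[(S1)] $\Theta_r(x)\le L$ for all $x\in\R^n$ and $r>0$, and $S$ meets at most $Lh^{-m}$ dyadic cubes of side $h$, for every $h=2^{-j}\le 1$;
\item[(S2)] $D_S(r)\le L\,\omega(r)$ for $0<r\le1$.
\end{itemize}
\end{Def}

Condition (S1) says that $S$ is at most $m$-dimensional, and it is automatic when $m=n$. Every modulus is continuous and satisfies $\omega(r)\ge r$. The main case is $\omega(r)=r^\gamma$ with $0<\gamma\le1$.

\begin{examp}[Supports]\label{supports}\rm
If $S\subset[0,1]^m$, then
\begin{equation}\label{perim} D_S(r)\le\sup_{|z|\le r}|S\setminus(S+z)|\le r\Per(S), \end{equation}
so sets of bounded perimeter have $\gamma=1$, whatever their topology. Next let $S$ be a compact subset of an $m$-dimensional $C^2$ manifold, with a boundary that can be covered by $\mathcal O(r^{\gamma-m})$ balls of radius $r$. Then $\Theta_r=1+\mathcal O(r)$ outside a set of measure $\mathcal O(r^\gamma)$, so $D_S(r)=\mathcal O(r^\gamma)$. This gives $\gamma=1$ for smooth or Lipschitz boundaries, and $\gamma<1$ for fractal ones. Finite unions of such pieces qualify if the part of each piece within $r$ of the others has measure $\mathcal O(r^\gamma)$, as happens at transversal crossings. Finally, on a rectifiable set of finite measure $\Theta_r\to1$ almost everywhere \cite{mattila}. By dominated convergence, every rectifiable set satisfying (S1) lies in $\mathcal S(\omega)$ for some $\omega$ and $L$.
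\end{examp}

For $s>0$, let $\mathcal C^s$ be the set of functions $[0,1]^n\to[0,L]$ whose derivatives of order less than $s$ are bounded by $L$, those of the top order $\lceil s\rceil-1$ being H\"older with exponent $s-\lceil s\rceil+1$ and constant $L$. Put $\kappa=\min(s,1)$. The model $\mathcal P(s,\omega)$ consists of the pairs $S\in\mathcal S(\omega)$, $f\in\mathcal C^s$ with $\int f\,d\nu=1$. No lower bound on $f$ is assumed. The minimax risk is
\[ \mathcal R_p=\inf_{\hat f}\ \sup_{(S,f)\in\mathcal P(s,\omega)}\E\,\|\hat f-f\|_{L^p(P)}. \]
Throughout, $N$ is large, and $c,C$ are positive constants that depend on the parameters of the model but not on $N$, $S$ or $f$.

\begin{thm}[KDE on a Rough Support]\label{kde}
On $\mathcal P(s,\omega)$ we have $\E\|f_{r,N}-f\|_{L^1(P)}\le C\big(\omega(r)+r^\kappa+(Nv_r)^{-1/2}\big)$.
\end{thm}

This is the usual decomposition into bias and variance, and it follows from inequality \eqref{ballbias} below. For $\omega(r)=r^\gamma$ and $s\ge\gamma$ it gives the rate $N^{-\gamma/(2\gamma+m)}$, which does not improve with the smoothness of $f$. If $S$ were known, a minimum distance estimator \cite{yatracos,DL} would achieve the classical $L^1$ rate $N^{-s/(2s+m)}$, however rough $S$ is. The question is how much of this gap can be closed.

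Several ideas that we use have a history. Density estimation has been recast as regression on a known interval \cite{brown} and, in one dimension, to correct boundary bias automatically \cite{CJM}. Nearest neighbor distances serve as local proxies for the density in entropy estimation \cite{KL}. Close pairs give the optimal estimators of $\int f^2$ \cite{BR,BM}. They also produce rates of the same shape as our middle term in the estimation of variance functions \cite{shen} and treatment effects \cite{kennedy}, where the rough nuisance is a regression function. Unknown supports of bounded surface area appear in \cite{KTZ}, which treats Gaussian families and concentrates on the dependence on dimension. Our test sets follow Yatracos \cite{yatracos}, and the lower bound uses Ingster's second moment method for mixtures \cite{IS}.

\section{Boundary Correction by Regression}\label{main}

The goal of this section is the following theorem.

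\begin{thm}[Minimax Rate on an Unknown Support]\label{rate}
Let $s>0$, and let $L$ exceed a constant that depends only on $s$, $m$ and $n$.
\begin{itemize}
\item[(a)] For every modulus $\omega$,
\[ \mathcal R_1\asymp\inf_{0<r\le N^{-1/m}}\Big\{\omega(r)+(N^2r^m)^{-\frac{s}{2s+m}}\Big\}. \]
\item[(b)] For $\omega(r)=r^\gamma$ and $1\le p<\infty$,
\begin{equation}\label{three} \mathcal R_p\asymp N^{-\frac{s}{2s+m}}+N^{-\frac{2}{2+m/s+m/\gamma}}+N^{-\frac{2\gamma}{p(m+\gamma)}}. \end{equation}
The exceptions are $p=2+m/s$ and $p=1+\frac{\gamma(s+m)}{s(\gamma+m)}$. There the lower bound still holds, and the upper bound holds with the last term multiplied by $(\log N)^{1/p}$.
\end{itemize}
The lower bounds remain true if $S$ is required to be a flat $C^\infty$ manifold with boundary.
\end{thm}

The middle term of \eqref{three} is at most the first exactly when $1/\gamma-1/s\le2/m$. As $s\to\infty$, the exponent of the middle term tends to $2\gamma/(2\gamma+m)$, twice the exponent given by Theorem \ref{kde}. The last term matters only for $p>1$.

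In Section \ref{count} we construct an explicit estimator that attains the rate in (a). Section \ref{hide} gives the matching obstruction. Section \ref{other} treats all $p$ at once and replaces $\mathcal C^s$ by a general class.

\subsection{Counting Coincidences}\label{count}

Splitting the sample changes only constants, so suppose that we have a \emph{design} sample $X_1,\dots,X_N$ and an independent \emph{reference} sample $X'_1,\dots,X'_N$. Call a radius $r$ \emph{admissible} if $Nv_r\le1/(2L)$, and let $r_{\max}$ be the largest such radius. Define
\[ N_r=N^2v_r,\qquad Y_r(x)=\frac{\one\{\min_j|x-X'_j|\le r\}}{Nv_r},\qquad \psi_r(t)=\frac{1-(1-tv_r)^N}{Nv_r}. \]
Then
\begin{equation}\label{link} \E\,Y_r(x)=\psi_r\big(P(B(x,r))/v_r\big). \end{equation}
The function $\psi_r$ is $1$-Lipschitz on $[0,1/v_r]$. On $[0,L]$ it satisfies $\psi_r'\ge1/2$, and its derivatives of all positive orders are bounded by $1$. Thus $Y_r(X_i)$ is a noisy measurement of the smooth function $\psi_r\circ f$ at $X_i$, with a bias that is small on average.

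We fit a polynomial of degree $\ell$ to these measurements in each dyadic cube $Q$ of side $h$. The bias is controlled only in $L^1$ and the design in $Q$ can be very degenerate, so the fit must be stable in $\ell^1$. Let $W$ be the space of vectors $(w(X_i))_{X_i\in Q}$, where $w$ is a polynomial on $\R^n$ of degree at most $\ell$. By Auerbach's lemma and the Hahn--Banach theorem, there are a basis $\phi_a$ of $W$ and vectors $\beta_a$ with
\begin{equation}\label{auerbach} \|\phi_a\|_1=1,\qquad\|\beta_a\|_\infty\le1,\qquad \beta_a\cdot\phi_{a'}=\delta_{aa'}. \end{equation}
We choose them by a measurable rule that ignores the labels of the points. The bound $\|\beta_a\|_\infty\le2$ would serve equally well, and it can be achieved in polynomial time by linear programming \cite{AK}.

With $Y=(Y_r(X_i))_{X_i\in Q}$, set
\[ \Pi Y=\sum_a(\beta_a\cdot Y)\,\phi_a. \]
Clip each entry of $\Pi Y$ to $[0,\psi_r(L)]$ and apply $\psi_r^{-1}$. This gives an estimate at every design point. To define $\hat f_{h,r}(x)$ at any other point, replace $X_N$ by $x$ and take the estimate there.

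\begin{thm}[Coincidence Regression]\label{linear}
Let $s\le\ell+1$ and let $r$ be admissible. On $\mathcal P(s,\omega)$,
\[ \E\|\hat f_{h,r}-f\|_{L^1(P)}\le C\Big(h^s+\omega(r)+r^\kappa+(N_rh^m)^{-1/2}\Big). \]
\end{thm}

The proof is in \ref{proofs}. Comparison with Theorem \ref{kde} shows what is gained. The geometric bias is now paid at the radius $r$, while the variance is that of a regression with bandwidth $h$ and $N_r$ observations. At $r=r_{\max}$ we have $N_r\asymp N$, so the bias has been reduced to $\omega(N^{-1/m})$ at no cost in the order of the variance. If this is still too large, it pays to shrink $r$ further, although most data points then have no neighbor at all.

\subsection{Hiding a Density behind Holes}\label{hide}

Suppose that a density is raised by a fraction $\lambda$, and that a fraction $\lambda$ of the support is removed in tiny random holes. The expected distribution of a single data point is essentially unchanged, and only close pairs can reveal the difference. The next theorem quantifies this. We write $|E|$ for Lebesgue measure in $\R^m$.

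\begin{thm}[Indistinguishable Densities]\label{hiding}
For each $K\ge1$ there are $c,C>0$, depending only on $K$ and $m$, with the following property. Let $S_0\subset[0,1]^m$ be a union of one or two disjoint cubes, and let $E$ be one of them. Let $f_0$ be a probability density on $S_0$ with $1/K\le f_0\le K$. Let $f_1,\dots,f_J$, $J\ge2$, agree with $f_0$ on $S_0\setminus E$ and satisfy
\[ 0\le f_j-f_0\le K\lambda,\qquad \int_E|f_i-f_j|\ge\lambda|E|/K\quad(1\le i<j\le J). \]
Suppose that $f_0,\dots,f_J$ are Lipschitz on $E$ with constant $K(1+\lambda/r)$, and that
\begin{equation}\label{conds} r^m\le\min(|E|,1/N),\qquad \frac1{cN}\le\lambda\le c,\qquad \lambda|E|\le\omega(r),\qquad N^2r^m\lambda^2|E|\le c\log J. \end{equation}
Then for every estimator $\hat f$ there are an index $j$ and a set $S\subset S_0$ with
\[ |S_0\setminus S|\le C\lambda|E|,\qquad \Per(S)\le C\omega(r)/r,\qquad D_S\le C\omega, \]
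such that, under the density $f=f_j/\int_Sf_j$ on $S$,
\[ \E\|\hat f-f\|_{L^p(P)}\ge c\,\lambda|E|^{1/p}\qquad\text{for all } 1\le p\le\infty. \]
\end{thm}

The proof is in \ref{proofs}. The third condition in \eqref{conds} says that the holes respect the roughness bound. The fourth says that the close pairs carry too little information to identify $j$. The middle term of \eqref{three} comes from spreading holes over the whole support. The last term comes from a small porous island, on which the error is of constant size. In particular no estimator is consistent in $L^\infty$ over these classes, so uniform guarantees like that of \cite{BS} need a local assumption on the boundary.

\begin{examp}[Domains of Bounded Perimeter]\rm
Let $S$ range over the smooth domains in $[0,1]^m$ whose boundary has area at most a large constant. The upper bound with $\gamma=1$ applies by \eqref{perim}. The sets in Theorem \ref{hiding} have bounded perimeter when $\omega(r)=r$, and they can be smoothed, so the lower bound applies too. The minimax $L^1$ rate is
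\[ N^{-\frac{s}{2s+m}}+N^{-\frac{2s}{(m+2)s+m}}. \]
The rate $N^{-2/(m+4)}$ of a second-order method such as that of \cite{BS} therefore survives on this class if and only if $m\le4$.
\end{examp}

\begin{examp}[Fractal Boundaries]\label{fractal}\rm
Let $S$ range over the subsets of $[0,1]^m$ whose boundary can be covered by $Lr^{\gamma-m}$ balls of radius $r$, for every $r\le1$. For $p=2$ the middle term of \eqref{three} never exceeds both of the others. The construction for the last term respects the covering bound, as we check in \ref{proofs}. Hence the minimax $L^2$ rate on this class is $N^{-s/(2s+m)}+N^{-\gamma/(m+\gamma)}$.
\end{examp}

\subsection{Other Losses and Other Priors}\label{other}

For $p>1$ no single radius is optimal. Small errors must be excluded on a complicated family of sets, which calls for many coincidences. Large errors must be excluded on small sets, which calls for a smaller bias. We therefore use one radius for each size of error. The argument needs nothing about $\mathcal C^s$ beyond its size.

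\begin{Def}\label{defF}
A class $\mathcal F$ of functions $[0,1]^n\to[0,L]$ has \emph{exponent} $\alpha>0$ on $S$ if two conditions hold. First, $|q(x)-q(y)|\le C|x-y|^\kappa$ for all $q\in\mathcal F$, where $\kappa=1$ or $\kappa\alpha\ge m$. Second, for each $\lambda=2^{-j}\le1$ we are given a rounding map $\pi_\lambda$, taking $\mathcal F$ to a finite set of Borel functions, such that $\|\pi_\lambda q-q\|_\infty\le\lambda/2$ and the rounded functions have at most $\exp(C\lambda^{-\alpha})$ distinct restrictions to $S$.
\end{Def}

Any uniformly Lipschitz class with metric entropy $\mathcal O(\lambda^{-\alpha})$ in the supremum norm qualifies. Lemma \ref{round} shows that $\mathcal C^s$ has exponent $m/s$ on every set satisfying (S1), with rounding maps that do not depend on the set.

Let $P_N$ be the empirical measure of the design sample. The total residual of a function $q$ on a set $A$ is
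\[ Z_r(A,q)=\int_A\big(Y_r-\psi_r\circ q\big)\,dP_N. \]
Let $\mathcal A_\lambda$ be the family of sets $\{\pi_\lambda q-\pi_\lambda q'>2\lambda\}$ with $q,q'\in\mathcal F$, and put
\begin{gather*}
\eps_N=N^{-\frac1{2+\alpha}}+N^{-\frac{2}{2+\alpha+m/\gamma}},\qquad
r_\lambda=\min\Big\{r_{\max},\,(N^2\lambda^{1+\alpha})^{-\frac1{m+\gamma}}\Big\},\\
\tau_\lambda=\frac1{N\lambda^{1+\alpha}}+(N^2\lambda^{1+\alpha})^{-\frac{\gamma}{m+\gamma}}.
\end{gather*}
For a large constant $C_0$, and with $\lambda$ running over the dyadic numbers in $[C_0\eps_N,1]$, define
\[ \Delta(q)=\max_\lambda\ \max_{A\in\mathcal A_\lambda}\ \frac{|Z_{r_\lambda}(A,q)|-\lambda P_N(A)/8}{\tau_\lambda}. \]
Our estimator is the first element $\hat f$ of a fixed countable dense subset of $\mathcal F$ that satisfies $\Delta(\hat f)\le\inf_{\mathcal F}\Delta+1$.

\begin{thm}[Distribution of the Error]\label{general}
Let $S\in\mathcal S(r^\gamma)$ and $f\in\mathcal F$, where $\mathcal F$ has exponent $\alpha$ on $S$. There is a random variable $\Xi$ with $\E\,\Xi\le C$ such that
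\[ P\big(|\hat f-f|>3\lambda\big)\le\Xi\,\tau_\lambda/\lambda\qquad\text{for all dyadic }\lambda\in[C_0\eps_N,1]. \]
Consequently, for $1\le p<\infty$,
\[ \E\|\hat f-f\|_{L^p(P)}\le C\Big(\eps_N+N^{-\frac{2\gamma}{p(m+\gamma)}}\Big), \]
with the last term multiplied by $(\log N)^{1/p}$ if $p=2+\alpha$ or $p=1+(1+\alpha)\gamma/(m+\gamma)$.
\end{thm}

Theorems \ref{hiding} and \ref{general} together give the analog, for an unknown support, of the classical principle that metric entropy determines the minimax rate \cite{YB}.

\begin{cor}[General Classes of Densities]\label{classes}
Let $\mathcal G$ be a uniformly Lipschitz class of functions on $[0,1]^m$, bounded between two positive constants. Suppose that its metric entropy has order $\lambda^{-\alpha}$ in both $L^1$ and $L^\infty$. Let the data have density proportional to $g\one_S$, where $g\in\mathcal G$ and $S\subset[0,1]^m$ are unknown, $|S|\ge1/2$, and $D_S(r)\le Lr^\gamma$ with $L$ large. Then the minimax $L^1(P)$ risk has order
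\[ N^{-\frac1{2+\alpha}}+N^{-\frac{2}{2+\alpha+m/\gamma}}. \]
\end{cor}

\begin{examp}[Product Densities]\rm
Let $\mathcal G$ consist of the products $g_1(x_1)\cdots g_m(x_m)$, with the $g_j$ in a small ball of $C^s[0,1]$ around the constant $1$, and $s\ge1$. Then $\alpha=1/s$. On a known support the rate is $N^{-s/(2s+1)}$ in every dimension. On an unknown support of bounded perimeter it is $N^{-s/(2s+1)}+N^{-2/(m+2+1/s)}$. More generally, under the hypotheses of Corollary \ref{classes} with $\gamma=1$, no class yields a rate better than $N^{-2/(m+2)}$.
\end{examp}

\section{Discussion}\label{discussion}

Correcting for a boundary does not require finding it. Measuring volume at one scale and smoothing at another removes the boundary bias up to a remainder, and on rough supports that remainder cannot be reduced by any method. The lower bounds use only flat domains. The upper bounds hold for curved, branched and self-intersecting sets, so at a given roughness these features cause no further loss.

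The estimator of Section \ref{count} also tolerates the soft edges mentioned at the end of \cite{BS}. Let $m=n$, and suppose that the data come from a bounded density within $L^1$ distance $\eta$ of $f\one_S$. The integral over $P$ of the left side of \eqref{ballbias} then grows by at most $C\eta$, and the rest of the proof of Theorem \ref{linear} is unchanged. A layer in which the density rolls off, or a background of outliers, therefore costs no more than a constant times its mass.

Some limitations remain. Our rates are worst-case over all supports of a given roughness, and we do not claim that they are optimal for the smaller class of manifolds with bounded reach. The estimator of Section \ref{other} involves a search of exponential size and needs $\alpha$ and $\gamma$; we have polynomial time and adaptation only for H\"older densities in $L^1$. The constants, though not the exponents, depend on the ambient dimension. We also do not know whether the logarithm at the two exceptional values of $p$ is necessary.

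\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}

\section{Proofs}\label{proofs}

We begin with the bias and the fluctuations of $Y_r$. We write $v=v_r$ and $\psi=\psi_r$ when the radius is fixed. By (S1) and $f\le L$,
\begin{equation}\label{ball} P(B(x,r))\le L^2v_r\qquad\text{for all }x\text{ and }r. \end{equation}
Since $|f(y)-f(x)|\le Cr^\kappa$ for $y\in B(x,r)$, we also have
\begin{equation}\label{ballbias} \big|P(B(x,r))/v_r-f(x)\big|\le L|\Theta_r(x)-1|+Cr^\kappa. \end{equation}
Let $b(x)=\E Y_r(x)-\psi(f(x))$. By \eqref{link}, $|b(x)|$ is at most the left side of \eqref{ballbias}. Hence (S2) gives, for every Borel set $A$,
\begin{equation}\label{bias} \int_A|b|\,dP\le C\omega(r)+Cr^\kappa P(A). \end{equation}

We use two inequalities for a function $F$ of independent variables, where $F_j$ denotes any function that does not depend on the $j$-th variable. The Efron--Stein inequality states that $\operatorname{var}F\le\sum_j\E(F-F_j)^2$. The self-bounding inequality states that if $F\ge0$, $0\le F-F_j\le1$ and $\sum_j(F-F_j)\le F$, then $|F-\E F|\le\sqrt{2t\,\E F}+t$ with probability at least $1-2e^{-t}$. See \cite[Theorems 3.1 and 6.12]{BLM}.

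\begin{lem}\label{conc}
Fix a Borel set $A$, an admissible $r$ and $t\ge1$. With probability at least $1-Ce^{-t}$,
\[ |Z_r(A,f)|\le\int_A|b|\,dP+C\sqrt{\frac{P(A)\,t}{N_r}}+\frac{Ct}{N_r}\qquad\text{and}\qquad P(A)\le2P_N(A)+\frac{Ct}N. \]
\end{lem}

\begin{proof}
Let $U=\bigcup_jB(X'_j,r)$, so that $Y_r=\one_U/(Nv)$. Put $F=P(A\cap U)/(L^2v)$, and let $F_j$ be the same quantity with the $j$-th ball omitted. Then $L^2v(F-F_j)$ is the mass of the part of $A$ covered by that ball alone. These parts are disjoint, and each has mass at most $L^2v$ by \eqref{ball}. So $F$ is self-bounding. Also $\E F\le NP(A)$ by \eqref{ball}. With probability at least $1-2e^{-t}$ we obtain
\[ \frac{|P(A\cap U)-\E P(A\cap U)|}{Nv}\le C\sqrt{\frac{P(A)t}N}+\frac{Ct}N,\qquad P(A\cap U)\le Cv\,(NP(A)+t). \]
Given such a $U$, Bernstein's inequality for the design sample yields, with probability at least $1-2e^{-t}$,
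\[ \frac{|P_N(A\cap U)-P(A\cap U)|}{Nv}\le\frac{\sqrt{2P(A\cap U)t/N}+t/N}{Nv}\le C\sqrt{\frac{P(A)t}{N_r}}+\frac{Ct}{N_r}. \]
Here we used $N_r\le N$. Bernstein's inequality also bounds $|\int_A\psi\circ f\,d(P_N-P)|$ and $|P_N(A)-P(A)|$ by $C\sqrt{P(A)t/N}+Ct/N$. Since $\E P(A\cap U)/(Nv)-\int_A\psi\circ f\,dP=\int_Ab\,dP$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The procedure is symmetric in the design points, so the risk equals the expected average error at those points. Clipping does not increase the error, and $\psi^{-1}$ is $2$-Lipschitz. It is therefore enough to bound $N^{-1}\sum_Q\E\|\Pi Y-y\|_1$, where $y=(\psi(f(X_i)))_{X_i\in Q}$.

Fix a cube $Q$ and condition on the design. Write $Y=y+b+\zeta$, where $b$ stands for the vector of values $b(X_i)$ and $\zeta$ has mean zero. The $C^s$ norm of $\psi\circ f$ is at most $C$. By Taylor's theorem, $y=w+e$ with $w\in W$ and $\|e\|_\infty\le Ch^s$. By \eqref{auerbach}, $\Pi$ fixes $W$ and has norm at most $k=\binom{n+\ell}{\ell}$ on $\ell^1$. Hence
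\[ \|\Pi Y-y\|_1\le(k+1)\|e\|_1+k\|b\|_1+\sum_a|\beta_a\cdot\zeta|. \]
After summing over $Q$, dividing by $N$ and taking expectations, the first two terms contribute at most $C(h^s+\omega(r)+r^\kappa)$, by \eqref{bias}.

For the last term, let $g(x)$ be the number of design points in $Q\cap B(x,r)$. Deleting $X'_j$ changes $\beta_a\cdot Y$ by at most $g(X'_j)/(Nv)$. The Efron--Stein inequality and \eqref{ball} give
\[ \operatorname{var}(\beta_a\cdot Y\mid\text{design})\le\frac1{Nv^2}\int g^2\,dP\le\frac{L^2}{Nv}\,\#\{(i,i'):X_i,X_{i'}\in Q,\ |X_i-X_{i'}|\le2r\}. \]
The expected number of such pairs is at most $NP(Q)(1+2^mL^2Nv)\le CNP(Q)$. Thus $\E|\beta_a\cdot\zeta|\le C\sqrt{P(Q)/v}$. At most $Lh^{-m}$ cubes have positive mass, so the Cauchy--Schwarz inequality gives
\[ \frac1N\sum_Q\sqrt{P(Q)/v}\le\sqrt{\frac{Lh^{-m}}{N_r}}. \qedhere \]
\end{proof}

For the lower bounds we need one testing inequality. Let $Q_1,\dots,Q_J$ be probability laws with densities $\Lambda_j$ relative to a law $Q_0$, and suppose that $\E_0\Lambda_j^2\le J^{1/8}$ for each $j$. Then for $J\ge2$ and any test $T$ with values in $\{1,\dots,J\}$,
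\begin{equation}\label{test} \frac1J\sum_jQ_j(T=j)=\frac1J\,\E_0\Lambda_T\le\frac1J\Big(\sum_j\E_0\Lambda_j^2\Big)^{1/2}\le J^{-7/16}\le\frac34. \end{equation}

\begin{proof}[Proof of Theorem \ref{hiding}]
Divide $E$ into equal cubes with side between $r/2$ and $r$, which we call cells. Attach independent uniform variables $U_Q\in[0,1]$ to the cells $Q$. Choose $j$ uniformly at random, put $\eta=1-f_0/f_j\in[0,K^2\lambda]$, and define
\[ H=\bigcup_Q\{x\in Q:\eta(x)>U_Q\},\qquad S=S_0\setminus H. \]
Given $j$, each point $x$ survives with probability exactly $f_0(x)/f_j(x)$. Hence $\xi=f_j\one_S/f_0-1$ vanishes on $S_0\setminus E$, is independent from cell to cell, and for small $c$ satisfies
\[ \E\xi(x)=0,\qquad|\xi|\le1,\qquad\E\xi(x)^2=f_j(x)/f_0(x)-1\le K^2\lambda. \]

\emph{Step 1: the index cannot be identified.} Let the data be a Poisson process with intensity $2Nf_j\one_S$, and let $Q_j$ be its law averaged over $H$. Let $Q_0$ be the Poisson law with intensity $2Nf_0$ on $S_0$. Under $Q_0$, the product of the likelihood ratios for two realizations $\xi,\xi'$ has mean $\exp(2N\int\xi\xi'f_0)$. Taking $\xi'$ to be an independent copy of $\xi$, we get
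\[ \E_0\Lambda_j^2=\prod_Q\E\,e^{G_Q},\qquad G_Q=2N\int_Q\xi\xi'f_0. \]
We have $\E G_Q=0$ and $|G_Q|\le2KNr^m\le2K$. Moreover
\[ \E G_Q^2\le4K^2N^2\int_Q\int_Q\big(\E\,\xi(x)\xi(y)\big)^2dx\,dy\le CN^2r^{2m}\lambda^2. \]
It follows that $\E e^{G_Q}\le1+CN^2r^{2m}\lambda^2$. There are at most $2^m|E|/r^m$ cells, so
\[ \E_0\Lambda_j^2\le\exp(CN^2r^m\lambda^2|E|)\le J^{1/8} \]
by \eqref{conds}. By \eqref{test}, every test misidentifies $j$ with probability at least $1/4$.

\emph{Step 2: the support is regular enough.} Clearly $\E|H|\le K^2\lambda|E|$. A cell meets $H$ with probability at most $K^2\lambda$. By the coarea formula, the expected perimeter of $H$ in the interior of a cell is $\int_Q|\nabla\eta|$, and $|\nabla\eta|\le C(1+\lambda/r)$. Adding the faces of the cells that meet $H$ gives
\[ \E\Per(H)\le C(1+\lambda|E|/r)\le C\omega(r)/r. \]
The mass $M=\int_Sf_j=1+\int\xi f_0$ has mean $1$ and variance at most $C\lambda r^m\le C\lambda/N$. By the Markov and Chebyshev inequalities, with probability at least $0.95$ we have
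\begin{equation}\label{good} |H|\le C\lambda|E|,\qquad\Per(H)\le C\omega(r)/r,\qquad|M-1|\le C\sqrt{\lambda/N}\le C\sqrt c\,\lambda. \end{equation}
On this event $\Per(S)\le C\omega(r)/r$. Also $S\setminus(S+z)$ is contained in the union of $S_0\setminus(S_0+z)$ and $(H+z)\setminus H$. By \eqref{perim} and the definition of a modulus,
\[ D_S(t)\le Ct+\min\{|H|,\,t\Per(H)\}\le Ct+C\omega(r)\min(1,t/r)\le C\omega(t). \]

\emph{Step 3: an accurate estimator would identify the index.} Given \eqref{good}, the Poisson process has at least $N$ points with probability $1-o(1)$. In that case $N$ of them, chosen at random, form an independent sample from $f=f_j/M$ on $S$, and we apply $\hat f$ to them. Let $\tilde f$ be $\hat f$ clipped to $[f_0,f_0+K\lambda]$. Let $T\in\{1,\dots,J\}$ be the index of a function $f_i$ closest to $\tilde f$ in $L^1(E)$. If $T\ne j$, then $\int_E|\tilde f-f_j|\ge\lambda|E|/(2K)$. If \eqref{good} holds as well, then
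\[ \int_{S\cap E}|\hat f-f|\ge\frac{\lambda|E|}{2K}-K\lambda|H|-C|M-1||E|\ge\frac{\lambda|E|}{4K} \]
for small $c$. By Steps 1 and 2, all of this happens with probability at least $0.1$. So there is a pair $(j,S)$ satisfying \eqref{good} under which the last inequality has probability at least $0.1$. On $S$ the density $f$ lies between two positive constants, and H\"older's inequality on $S\cap E$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The definitions give, for $\eps_N\le\lambda\le1$,
\begin{equation}\label{tau} r_\lambda^\gamma+\frac{1}{\lambda^{1+\alpha}N_{r_\lambda}}\le C\tau_\lambda,\qquad\tau_\lambda\le2\eps_N. \end{equation}
We also have $r_\lambda^\kappa\le C\eps_N$. For $\kappa=1$ this follows from \eqref{tau}, and for $\kappa\alpha\ge m$ it follows from $r_{\max}^\kappa\le CN^{-1/\alpha}$. Choose $C_0$ so that the term $Cr_\lambda^\kappa$ in \eqref{bias} is at most $\lambda/32$ whenever $\lambda\ge C_0\eps_N$.

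The sets in $\mathcal A_\lambda$ have at most $\exp(C_1\lambda^{-\alpha})$ distinct intersections with $S$, for some constant $C_1$. For $u\ge1$, apply Lemma \ref{conc} to each of them, with $r=r_\lambda$ and $t=(C_1+u)\lambda^{-\alpha}$. All the conclusions hold outside an event of probability $C\sum_\lambda\exp(-u\lambda^{-\alpha})\le Ce^{-u}$. Use the inequality
\[ C\sqrt{P(A)t/N_r}\le\frac{\lambda}{32}P(A)+\frac{C't}{\lambda N_r}, \]
together with \eqref{bias} and \eqref{tau}. For every $\lambda$ and every $A\in\mathcal A_\lambda$ we find
\[ |Z_{r_\lambda}(A,f)|\le\frac\lambda{16}P(A)+Cu\tau_\lambda,\qquad P(A)\le2P_N(A)+Cu\tau_\lambda. \]
Hence $\Delta(f)\le Cu$, and so $\Delta(\hat f)\le Cu$.

Now take $A=\{\pi_\lambda\hat f-\pi_\lambda f>2\lambda\}$. This set contains $\{\hat f-f>3\lambda\}$, and $\hat f-f>\lambda$ on it. Since $\psi'\ge1/2$,
\[ \frac\lambda2P_N(A)\le Z_{r_\lambda}(A,f)-Z_{r_\lambda}(A,\hat f)\le\frac\lambda4P_N(A)+Cu\tau_\lambda. \]
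Therefore $P(A)\le Cu\tau_\lambda/\lambda$. The same holds with $f$ and $\hat f$ exchanged. The smallest valid $\Xi$ thus has an exponential tail, which proves the first claim.

Splitting the error into dyadic ranges and using $|\hat f-f|\le L$, we get
\[ \E\|\hat f-f\|_{L^p(P)}^p\le C\eps_N^p+\frac CN\sum_\lambda\lambda^{p-2-\alpha}+CN^{-\frac{2\gamma}{m+\gamma}}\sum_\lambda\lambda^{p-1-\frac{(1+\alpha)\gamma}{m+\gamma}}. \]
A sum with a nonzero exponent is geometric, and is controlled by its two end terms. The lower end contributes at most $C\eps_N^p$, by \eqref{tau}. The upper end contributes at most $CN^{-2\gamma/(m+\gamma)}$, because $\gamma\le m$. A sum with exponent zero is at most $C\log N$. This proves the second claim.
\end{proof}

To apply this theorem to H\"older densities we adapt the counting argument of \cite{KT}.

\begin{lem}\label{round}
The class $\mathcal C^s$ has exponent $m/s$ on every set $S$ satisfying (S1), with rounding maps that do not depend on $S$.
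\end{lem}

\begin{proof}
The continuity condition holds with $\kappa=\min(s,1)$. For $q\in\mathcal C^s$ and a dyadic cube of side $t$, record each derivative $\partial^aq$ with $|a|<s$ at the center, rounded to a multiple of $t^{s-|a|}$. On each cube of side $h$, let $\pi_\lambda q$ be the Taylor polynomial with the recorded derivatives. Its error is at most $Ch^s$, which is at most $\lambda/2$ for a suitable dyadic $h\asymp\lambda^{1/s}$. The unit cube has boundedly many possible records. By Taylor's theorem, the record of a cube leaves boundedly many possibilities for the record of each child. The number of possible records on the cubes that meet $S$ is therefore at most $\exp(C\sum_{t\ge h}t^{-m})\le\exp(C\lambda^{-m/s})$, where $t$ runs over dyadic numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For the upper bound in (a), replace a given $r\le N^{-1/m}$ by $\min(r,r_{\max})$, which changes it by a bounded factor. We may assume $N_r\ge1$. Apply Theorem \ref{linear} with $h\asymp N_r^{-1/(2s+m)}$, and note that $r^\kappa\le\omega(r)+N^{-s/m}$. The upper bound in (b) is Theorem \ref{general} with Lemma \ref{round}.

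For the lower bounds we work in $\R^m\times\{0\}$, where (S1) is automatic for large $L$. Functions are extended to be constant in the other coordinates.

\emph{A family of densities.} Let $S_0=E=[1/4,3/4]^m$ and $f_0=2^m$. Divide $E$ into cubes of side $h\asymp\lambda^{1/s}$, and add a smooth nonnegative bump of height $\lambda$ in some of them. By the Varshamov--Gilbert bound \cite[Lemma 2.9]{tsybakov}, we obtain functions $f_1,\dots,f_J$ with $\log J\ge c\lambda^{-m/s}$ and pairwise $L^1$ distances at least $c\lambda$. They have $C^s$ norm at most $C$ and Lipschitz constant at most $C\lambda/h$.

\emph{The classical term.} Keep a fixed fraction of the $f_j$ whose integrals differ by at most a small multiple of $\lambda$, and normalize them. They remain $c\lambda$ apart in $L^1$. For $N$ samples, their likelihood ratios against $f_0$ have second moment at most $\exp(CN\lambda^2)$. By \eqref{test}, the $L^1$ risk on the fixed support $S_0$ is at least $c\lambda$ whenever $N\lambda^2\le c\log J$. Thus $\mathcal R_1\ge cN^{-s/(2s+m)}$.

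\emph{Part (a).} If $\omega(N^{-1/m})\le N^{-s/(2s+m)}$, the classical term suffices. Otherwise, by continuity, there is $r<N^{-1/m}$ with
\[ \omega(r)=(N^2r^m)^{-s/(2s+m)}=:\eps. \]
The infimum in (a) is at most $2\eps$, and $N^{-s/(2s+m)}\le\eps\le\omega(N^{-1/m})\to0$. Take $\lambda=c_1\eps$ with $c_1$ small. Then $h\ge r$ for large $N$, and $N^2r^m\lambda^2=c_1^2\eps^{-m/s}$. All the hypotheses of Theorem \ref{hiding} hold, and it gives $\mathcal R_1\ge c\eps$.

\emph{Part (b).} Since $\mathcal R_p\ge\mathcal R_1$, part (a) supplies the first two terms of \eqref{three}. For the third, let $r=N^{-2/(m+\gamma)}$, and let $E$ be the cube of volume $r^\gamma$ centered at $(3/4,\dots,3/4)$. Let $S_0=[1/8,3/8]^m\cup E$, with uniform density $f_0$. Take $f_1=f_0$ and $f_2=f_0+\lambda\varphi$. Here $\lambda$ is a small constant, and $\varphi$ is a fixed smooth nonnegative function that equals $1$ near $E$ and $0$ on the other cube. Then $N^2r^m|E|=1$, and $r^m\le\min(|E|,1/N)$ because $\gamma\le m$. Theorem \ref{hiding} gives $\mathcal R_p\ge c|E|^{1/p}=cN^{-2\gamma/(p(m+\gamma))}$.

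In this last construction the holes are whole cells of $E$. The boundary of $S\cap E$ is covered by $C(1+r^\gamma t^{-m})$ balls of radius $t\ge r$, and by $Cr^{\gamma-1}t^{1-m}$ balls of radius $t\le r$. Both counts are at most $Ct^{\gamma-m}$, as claimed in Example \ref{fractal}.

\emph{Smooth supports.} Fix $N$, an estimator with values in $[0,L]$, and one of the sets $S$ found above. It has finite perimeter and lies away from the faces of the unit cube. Hence there are smooth domains $S'$ in the unit cube with $|S\triangle S'|\to0$ and $\Per(S')\to\Per(S)$ \cite[Theorem 13.8]{maggi}. For $t\le r$ we have $D_{S'}(t)\le t\Per(S')\le C\omega(t)$. For $t\ge r$ we have $D_{S'}(t)\le D_S(t)+2|S\triangle S'|\le C\omega(t)$ once $S'$ is close to $S$. (For the cube without holes, take $r=1$.) The normalized distributions on $S'$ converge in total variation and the loss is bounded, so the risks converge.
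\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
The density is $ag$, with $g\in\mathcal G$ and $a$ in a fixed compact interval. These functions form a class of exponent $\alpha$, so Theorem \ref{general} with $p=1$ gives the upper bound.

For the lower bound, $\mathcal G$ contains $\exp(c\lambda^{-\alpha})$ functions that are $\lambda$ apart in $L^1$. For a large constant $K_1$, it is covered by $\exp(c\lambda^{-\alpha}/2)$ balls of radius $K_1\lambda$ in $L^\infty$. One of these balls contains $J\ge\exp(c\lambda^{-\alpha}/2)$ of the separated functions, say $f_1,\dots,f_J$. Let $S_0=E=[0,1]^m$ and $f_0=f_1-2K_1\lambda$, and divide all these functions by $\int f_0$. The argument for the classical term gives the bound $cN^{-1/(2+\alpha)}$. Suppose that $\eps=N^{-2/(2+\alpha+m/\gamma)}$ exceeds $N^{-1/(2+\alpha)}$. Then $r=\eps^{1/\gamma}$ satisfies $N^2r^m=\eps^{-2-\alpha}\le N$. Theorem \ref{hiding}, with $\lambda$ a small multiple of $\eps$, gives the bound $c\eps$.
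\end{proof}

\section{Tuning and dimension estimation}\label{tuning}

The estimator $\hat f_{h,r}$ requires the dimension $m$, and the best $h$ and $r$ depend on $s$ and $\gamma$. We now choose $m$, $h$ and $r$ from the data, leaving only the bound $L$ and the degree $\ell$ as inputs.

For the dimension, let $R_i=\min_{j<i}|X_i-X_j|$ for $i\ge2$, and let $R$ be the median of these distances. If $R_i>\sqrt n\,h$, then $X_i$ is the first point in its dyadic cube of side $h$. By (S1) this happens at most $Lh^{-m}$ times, so $R\le CN^{-1/m}$. By \eqref{ball}, the number of $i$ with $R_i\le r$ is stochastically dominated by a binomial variable with $N$ trials and success probability $L^2Nv_r$, when this is at most $1$. So $R\ge cN^{-1/m}$ with probability at least $1-e^{-cN}$. On this event the integer nearest to $\log N/\log(1/R)$ equals $m$. Our estimators are bounded by $L$, so using this integer in place of $m$ adds at most $Le^{-cN}$ to the risk.

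To choose $h$ and $r$, we combine the hold-out selection of \cite{DL} with Lepskii's method \cite{lepski}. Compute the candidates $\hat f_{h,r}$ for all dyadic $h\ge1/N$ and all $r=2^{-j}r_{\max}$, $j\ge0$, with $N_r\ge1$. There are $\mathcal O(\log^2N)$ of them. Let $\mathcal A$ be the family of sets $\{q>q'\}$, where $q$ and $q'$ are candidates.

Now take fresh design and reference samples. For $\delta=1,\frac12,\frac14,\dots$, define $r(\delta)$ by $N_{r(\delta)}=\delta^{-2}\log N$, continuing as long as $r(\delta)$ is admissible. Say that a candidate $q$ \emph{passes level} $\delta$ if
\[ \max_{A\in\mathcal A}|Z_{r(\delta)}(A,q)|\le C_2\delta, \]
where $C_2$ is a large constant depending on $L$. Let $\hat f$ be a candidate that passes the longest initial run of levels.

\begin{thm}[Adaptation]\label{adapt}
For every $0<s\le\ell+1$ and $0<\gamma\le1$, this estimator satisfies
\[ \sup_{\mathcal P(s,r^\gamma)}\E\|\hat f-f\|_{L^1(P)}\le C\eps_N,\qquad \eps_N=N^{-\frac s{2s+m}}+N^{-\frac2{2+m/s+m/\gamma}}. \]
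\end{thm}

\begin{proof}
There is a radius $r_*$ in the grid with $r_*^\gamma+r_*^\kappa\le C\eps_N$ and $N_{r_*}\ge c\eps_N^{-2-m/s}$. Let $q_*$ be the best candidate and $e=\|q_*-f\|_{L^1(P)}$. By Theorem \ref{linear}, $\E e\le C\eps_N$.

Condition on the candidates. Apply Lemma \ref{conc} with $t=2\log N$ to every set and level, and apply Hoeffding's inequality to each function $|q-f|$. With probability at least $1-C/N$, for all $A\in\mathcal A$, all levels $\delta$ and all candidates $q$,
\[ |Z_{r(\delta)}(A,f)|\le C\big(r(\delta)^\gamma+r(\delta)^\kappa\big)+C_3\delta,\qquad\Big|\int|q-f|\,d(P_N-P)\Big|\le C_3\delta, \]
where $C_3$ depends only on $L$. Take $C_2=2C_3+1$.

For large $N$ we have $c\eps_N^{-m/s}\ge\log N$. So every dyadic $\delta\in[\eps_N,1]$ is a level, and it has $r(\delta)\le r_*$. For these levels,
\[ |Z_{r(\delta)}(A,q_*)|\le C_4\eps_N+e+2C_3\delta \]
with some $C_4\ge1$. Let $\delta_*$ be the smallest dyadic number that is at least $C_4\eps_N+e$. If $\delta_*>1$, then $\|\hat f-f\|_{L^1(P)}\le L\delta_*$ trivially. Otherwise $q_*$ passes every level $\delta\ge\delta_*$, and hence so does $\hat f$. Apply the test at level $\delta_*$ to the sets $\{\hat f>q_*\}$ and $\{q_*>\hat f\}$. Since $\psi'\ge1/2$, we get
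\[ \frac12\int|\hat f-q_*|\,dP_N\le4C_2\delta_*. \]
Thus $\|\hat f-f\|_{L^1(P)}\le C\delta_*\le C(\eps_N+e)$, and taking expectations proves the theorem.
\end{proof}

\end{document}
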